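# A short proof of the Bezrukavnikov–Deshpande theorem on the bi-Whittaker category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Deshpande identified the bi-Whittaker category of a reductive group with the category of $W$-equivariant central sheaves on a maximal torus. We give a short proof of this theorem, and of its companion for vanishing sheaves, for all connected reductive groups in every positive characteristic. The main input of the original proof is Chen's vanishing conjecture. We prove it directly, by reducing it to the fact that the sign component of the Springer sheaf is a skyscraper.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, and let $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell\ne p$. Fix opposite Borel subgroups $B=TU$ and $\bar B=T\bar U$. Put $n=\dim U$, $N=N_G(T)$ and $W=N/T$, and let $Z$ be the centre of $G$.

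We write $D(X)$ for the bounded constructible derived category, $D_H(X)$ for its equivariant version, and $*$ for convolution with compact supports. Groups act on $G$ and $T$ by conjugation unless we say otherwise. Tate twists are trivialized. For a maximal unipotent subgroup $U'$, put $e_{U'}=\Lambda_{U'}[2n]$.

**Bi-Whittaker sheaves.** Let $\mathcal L$ be a non-degenerate multiplicative local system on $U$. In particular, $\mathcal L$ is nontrivial on every simple root subgroup. Put $e=\mathcal L[2n]$ and $\mathrm{Wh}=e*D(G)*e$. This is a monoidal category with unit $e$. We give it the t-structure whose heart consists of the objects $P[n]$ with $P$ perverse. There is a monoidal functor $\mathrm{HC}_{\mathcal L}:D_G(G)\to \mathrm{Wh}$, $A\mapsto A*e$.

**Vanishing sheaves.** An object $A\in D_G(G)$ is *vanishing* if $e_U*A$ is supported on $B$. These objects form $D^\circ_G(G)$.

**Central sheaves.** A *Kummer system* $\chi$ is a tame rank one local system on $T$, trivialized at $1$. It is multiplicative, and it is canonically equivariant under its stabilizer $W_\chi$. Let $W_\chi^\circ\subseteq W_\chi$ be generated by the reflections $s_\alpha$ for which $\alpha^{\vee*}\chi$ is trivial. An object $F\in D_W(T)$ is *central* if $W_\chi^\circ$ acts trivially on $H_c^*(T,F\otimes\chi)$ for every $\chi$. These objects form $D_W^\circ(T)$. Its preimage under the forgetful functor $D_N(T)=D_T(T)^W\to D(T)^W=D_W(T)$ is $D_N^\circ(T)$.

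The three categories $D^\circ$ are thick, triangulated and monoidal. For central sheaves, closure under $*$ is the Künneth formula. For vanishing sheaves, it follows from $e_U*A*A'\cong(e_U*A)*(e_U*A')$.

Let $I=\mathrm{ind}^W:D_W(T)\to D_G(G)$ be $W$-invariant parabolic induction, recalled in §2.

**Theorem A** ([BD, Theorem 1.4]). *The functor $I$ maps $D_W^\circ(T)$ to $D_G^\circ(G)$, and*
$$\Phi=\mathrm{HC}_{\mathcal L}\circ I:D_W^\circ(T)\longrightarrow \mathrm{Wh}$$
*is a t-exact triangulated monoidal equivalence. Its inverse $\xi$ lifts the functor $A\mapsto(e_{\bar U}*A)|_T[-4n]$. In particular, $\mathrm{Wh}$ is symmetric monoidal.*

**Theorem B** ([BD, Theorem 1.3]). *Parabolic restriction lifts to a triangulated braided monoidal equivalence $\mathrm{res}^\circ:D_G^\circ(G)\to D_N^\circ(T)$, which is t-exact for the perverse t-structures.*

### Previous work

To my knowledge, the only previous proof of these theorems is that of [BD]. It takes as input the *vanishing theorem*, which says that $I$ sends central sheaves to vanishing sheaves.

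Chen conjectured this statement and proved it for $GL_n$ [C1], generalizing a conjecture of Braverman and Kazhdan. He then proved it for strongly central complexes and almost all $p$, using Harish-Chandra bimodules and a lift to characteristic zero [C2]. Bezrukavnikov, Ionov, Tolmachov and Varshavsky removed the restriction on $p$, using a description of $D_G(G)$ as a categorical centre together with Soergel bimodules [BITV].

Beyond this input, [BD] uses the coherent Mellin transform, Kazhdan–Laumon sheaves and their braid relations, a quotient of the Yokonuma–Hecke category, several explicit computations in rank one, and the exactness theorem of [BBM].

A second construction of the symmetric structure appears in [RD]; it relies on Theorem A. For $D$-module analogues see [Gi2, Lo, Ga, GG], and for a Betti analogue see [DT].

### What is new

The statements are those of [BD]. The proof is new, and uses none of the results or tools just listed. It has three steps.

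1. **The vanishing theorem can be tested on the skyscrapers $\delta_z$, $z\in Z$** (§3). For these it is classical Springer theory.
2. **The inverse $\xi$ is the left adjoint of $\Phi$** (§4). Its $W$-equivariant structure therefore comes from the Yoneda lemma and needs no separate construction.
3. **Multiplication by an Euler class replaces the rank one comparisons** (§5). This gives monoidality and Theorem B.

Several ideas are borrowed, and are reproved here. The reduction to Kummer twists is Chen's. Lemma 4.1, the isogeny in Lemma 3.1 and the maps $\theta$ in §5 come from [BD]. The cleanness argument in Proposition 4.2 is in the spirit of [BBM]. The use of the summand $\delta_1$ of the Springer sheaf to prove faithfulness goes back to [Gi1]. The Euler class argument is a form of equivariant localization.

## 2. Preliminaries

We use the usual formalism of equivariant sheaves.

- For a finite group, an equivariant complex is a complex with coherent isomorphisms to its translates. Morphisms are the invariant morphisms. By averaging, a triangle is distinguished if its underlying triangle is.
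- For a connected unipotent group, equivariance (possibly against a multiplicative local system) is a property. It is preserved by perverse truncation, and by $*$- and $!$-restriction to stable subvarieties.
- The functor $e_{U'}*(-)$ is left adjoint to the inclusion of left $U'$-invariant complexes. The unit is induced by the Gysin map $\delta_1\to e_{U'}$.

For a Borel subgroup $B'=TU'$ with projection $q_{B'}:B'\to T$, there is an adjoint pair
$$\mathrm{res}_{B'}A=q_{B'!}(A|_{B'}),\qquad J_{B'}C=q_{B'}^*C[2n]=e_{U'}*C.$$
We also apply these functors with an extra factor $T$ as a parameter. For a kernel $K\in D(X\times T)$, put $K\circ C=\mathrm{pr}_{X!}(K\otimes \mathrm{pr}_T^*C)$. Thus $J_{B'}$ has kernel $J_{B'}\Lambda_\Delta$, where $\Delta\subset T\times T$ is the diagonal.

### Induction

Let $\tilde G=\{(g,hB):h^{-1}gh\in B\}$, with maps $\pi(g,hB)=g$ and $q(g,hB)=q_B(h^{-1}gh)$. Put
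$$\mathcal S=(\pi,q)_*\Lambda[2n]\in D_G(G\times T),\qquad \mathrm{ind}\,C=\mathcal S\circ C,\qquad \mathrm{Spr}=\mathrm{ind}\,\delta_1 .$$
The map $\pi$ is small [Lu]. Over the strongly regular semisimple locus, $\pi$ is a $W$-torsor and $(\pi,q)$ is an embedding. So $\mathcal S$ is a shifted intersection complex of the image of $(\pi,q)$.

This image is stable under $G\times W$, so $\mathcal S$ is canonically $G\times W$-equivariant. As in [BD], **we twist this structure by the sign character of $W$.** We obtain coherent isomorphisms $\mathrm{ind}(w^*C)\cong\mathrm{ind}\,C$. For $F\in D_W(T)$, the group $W$ acts on $\mathrm{ind}\,F$, and by definition $IF=(\mathrm{ind}\,F)^W$.

Restriction to the fibre of $\tilde G\to G/B$ over the base point gives a map $\epsilon_B:\mathcal S\to J_B\Lambda_\Delta$. Translating it by $(\dot w,w)\in G\times W$ defines $\epsilon_{B'}$ for $B'={}^wB$. This translation also lets us compute $\mathcal S$ and $\epsilon_{B'}$ using $B'$ in place of $B$. We write $\epsilon_{B'}$ also for the induced maps $\mathrm{ind}\,C\to J_{B'}C$ and $\mathrm{res}_{B'}\mathrm{ind}\,C\to C$.

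Averaging over $G/B'$ is right adjoint to the forgetful functor, and $D_{B'}\to D_T$ is fully faithful. Hence, for $A,A'\in D_G(G)$, the maps $\epsilon$ induce
$$\mathrm{Hom}_G(A,\mathrm{ind}\,C)=\mathrm{Hom}_T(\mathrm{res}_{B'}A,C),\tag{1}$$
and, by the projection formula,
$$\mathrm{Hom}_G(A,\mathrm{Spr}*A')=\mathrm{Hom}_T(A,e_U*A').\tag{2}$$

### Quoted results

**(F1)** *Springer theory* [BM, Lu]. With the sign twist above, $\mathrm{Spr}^W\cong\delta_1$.

**(F2)** *Laumon's lemma* [GL, Propositions 3.4.5–3.4.6]. If $C\in D(T)$ and $H_c^*(T,C\otimes\chi)=0$ for all Kummer systems $\chi$, then $C=0$.

**(F3)** *Steinberg's connectedness theorem*, applied to the dual group ([St, §8]; compare [DL, Theorem 5.13]). If $G$ is the product of an adjoint group and a torus, then $W_\chi=W_\chi^\circ$ for all $\chi$.

**(F4)** *Artin vanishing.* If $f$ is affine, then $f_!$ is left t-exact for the perverse t-structures.

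**(F5)** The functor $\mathrm{ind}$ is t-exact [BY, Theorem 5.4]. This is used only for the t-exactness in Theorem B.

By (1), $\epsilon_B$ is nonzero on the summand $\delta_1$ of $\mathrm{Spr}$. We normalize (F1) so that $\epsilon_B$ restricts to the Gysin map $\delta_1\to e_U$. Translating by $(\dot w,w)$ and by central elements gives:
$$\text{for } z\in Z,\text{ the map }\epsilon_{B'}:I\delta_z\to J_{B'}\delta_z\text{ is the unit }\delta_z\to e_{U'}*\delta_z.\tag{3}$$

## 3. The vanishing theorem

Each $z\in Z$ is fixed by $W$, so $W_\chi$ acts on the stalk $\chi_z$ by a character.

**Lemma 3.1.** *Let $V$ be an irreducible representation of $W_\chi$ with $V^{W_\chi^\circ}\ne0$. Then $(\chi_z\otimes V)^{W_\chi}\neq0$ for some $z\in Z$.*

*Proof.* Since $\chi$ is multiplicative, the characters $\chi_z$ form a group. Let $W'$ be the intersection of their kernels. Then $W_\chi/W'$ is abelian, and each of its characters is some $\chi_z$. It suffices to prove $W'\subseteq W_\chi^\circ$, for then $V$ is such a character.

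Let $\varpi:T\to T'$ be the isogeny onto the maximal torus of $G_{\rm ad}\times G/[G,G]$. Write $\chi=\varpi^*\chi'$ with $\chi'$ Kummer. Up to a universal homeomorphism, $\varpi$ is a Galois cover whose group lies in $Z$. For $w\in W'$, the isomorphism $w^*\chi\cong\chi$ is the identity on all the stalks $\chi_z=\chi'_1$ with $z\in\ker\varpi$. So it commutes with deck transformations and descends to $T'$. By (F3), $w\in W_{\chi'}=W^\circ_{\chi'}$. This group is $W_\chi^\circ$, because $\varpi$ carries coroots to coroots. ∎

Call a complex on $T$ *monodromic* if its cohomology sheaves are successive extensions of Kummer systems. This property is stable under cones.

**Lemma 3.2.** *Let $K\in D_W(T)$ be monodromic, with $(K_z)^W=0$ for all $z\in Z$. Then $H_c^*(T,K\otimes F)^W=0$ for every central $F$.*

*Proof.* Taking a stalk and taking invariants are exact. So the hypothesis passes to every equivariant subquotient of every cohomology sheaf of $K$. The conclusion is stable under shifts and extensions. We may therefore assume that $K$ is a simple $W$-equivariant local system.

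By Clifford theory, $K=\mathrm{Ind}_{W_\chi}^W(\chi\otimes V)$ for a Kummer system $\chi$ and an irreducible representation $V$ of $W_\chi$. The hypothesis says that $(\chi_z\otimes V)^{W_\chi}=0$ for all $z\in Z$. By Lemma 3.1, $V^{W_\chi^\circ}=0$. Since $W_\chi^\circ$ acts trivially on $H_c^*(T,F\otimes\chi)$,
$$H_c^*(T,K\otimes F)^W=\big(H_c^*(T,F\otimes\chi)\otimes V\big)^{W_\chi}=0.\qquad∎$$

**Theorem 3.3.** *Let $F$ be central and $B'\supset T$. Then $\epsilon_{B'}$ induces an isomorphism $e_{U'}*IF\to J_{B'}F$. Equivalently, $IF$ is vanishing and $\epsilon_{B'}:\mathrm{res}_{B'}IF\to F$ is an isomorphism.*

*Proof.* We may take $B'=B$. The map $\epsilon_B$ corresponds to a $W$-equivariant map $\mathcal S\to\mathrm{Ind}_1^W(J_B\Lambda_\Delta)$, where $W$ acts on the factor $T$. Let $\mathcal K\in D_W(G\times T)$ be its cone. For every $F\in D_W(T)$, the object $M(F)=(\mathcal K\circ F)^W$ is a cone of $IF\to J_BF$.

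We must show that $e_U*M(F)=0$ for central $F$, that is, $H_c^*(Ux,M(F))=0$ for all $x\in G$. By (3), this holds for $F=\delta_z$ with $z\in Z$.

Fix $x$, and define $r:Bx\to T$ by $r(bx)=q_B(b)$. By (F2), applied to $r_!(M(F)|_{Bx})$, it suffices to show that for each Kummer system $\chi$ the group
$$H_c^*(Bx,M(F)\otimes r^*\chi)=H_c^*(T,K\otimes F)^W,\qquad K=\mathrm{pr}_{T!}\big(\mathcal K|_{Bx\times T}\otimes r^*\chi\big),$$
is zero. The case $F=\delta_z$ gives $(K_z)^W=0$. By Lemma 3.2, it remains to check that $K$ is monodromic.

The kernel $J_B\Lambda_\Delta$ contributes $0$ if $x\notin B$, and a copy of $\chi$ if $x\in B$. Its $W$-translates contribute translates of this.

The kernel $\mathcal S$ contributes a shift of $q_!\pi^*r^*\chi$, computed on $X=\pi^{-1}(Bx)$. Stratify $X$ by the Bruhat cells of $G/B$. The strata are
$$X_w=\{(g,h): g\in Bx,\ h\in(U\cap{}^w\bar U)\dot w,\ h^{-1}gh\in B\}.$$
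Since $hTh^{-1}\subset B$, the torus acts on $X_w$ by $t\cdot(g,h)=(hth^{-1}g,h)$. This action multiplies $q$ by $t$ and $r$ by $w(t)$. Hence $X_w\cong T\times (X_w\cap q^{-1}(1))$, and $X_w$ contributes $w^*\chi$ tensored with a complex of vector spaces. So $K$ is monodromic. ∎

## 4. The equivalence

This section proves all of Theorem A except monoidality. We repeatedly use the following observation.

**(O)** Every Borel subgroup containing $T$, other than $\bar B$, contains a simple root subgroup $U_\alpha\subset U$. A complex on a coset of $U_\alpha$ that is both $U_\alpha$-invariant and $(U_\alpha,\mathcal L)$-equivariant is zero.

Every Borel subgroup $B'$ is $U$-conjugate to one containing $T$, and $\mathcal L$ is invariant under conjugation by $U$. So (O) gives $e_{U'}*e=0$ unless $B'$ is $U$-conjugate to $\bar B$.

Write $\bar J$ and $\bar\epsilon$ for $J_{\bar B}$ and $\epsilon_{\bar B}$.

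**Lemma 4.1.** *The functor $C\mapsto\bar JC*e$ is an equivalence $D(T)\to e_{\bar U}*D(G)*e$.*

*Proof.* By (O), applied to $\dot w^{-1}\bar B\dot w$, objects of the target vanish on $\bar B\dot wU$ for $w\neq1$. On the open cell $\bar U\times T\times U$, the functor is $C\mapsto\Lambda[2n]\boxtimes C\boxtimes\mathcal L[2n]$. This is an equivalence onto the equivariant complexes. ∎

Define $\xi_0:\mathrm{Wh}\to D(T)$ and $\Phi_0:D(T)\to\mathrm{Wh}$ by
$$e_{\bar U}*A=\bar J(\xi_0A)*e,\qquad \Phi_0C=\mathrm{ind}\,C*e.$$
Explicitly, $\xi_0A=(e_{\bar U}*A)|_T[-4n]$.

**Proposition 4.2.** *For $A\in\mathrm{Wh}$ and $C\in D(T)$, the map $\bar\epsilon*e$ induces a bijection*
$$\mathrm{Hom}(A,\Phi_0C)\xrightarrow{\ \sim\ }\mathrm{Hom}(A,\bar JC*e)=\mathrm{Hom}(\xi_0A,C).\tag{4}$$
*Moreover, $\xi_0$ is t-exact and conservative.*

*Proof.* **Adjunction.** Let $\mathcal B$ be the variety of Borel subgroups, with base point $\bar B$. Let $j:G\times\mathcal B^\circ\to G\times\mathcal B$ be the inclusion given by the open $U$-orbit $\mathcal B^\circ\cong U$.

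Extend $q^*C[2n]$ by zero from $\tilde G$ to $G\times\mathcal B$, and convolve with $e$ on the right along $G$. Call the result $\mathcal E$. Then $\Phi_0C=\mathrm{pr}_{G*}\mathcal E$, and $\bar\epsilon*e$ is restriction to the fibre over $\bar B$. The complex $\mathcal E$ has two equivariance properties.

- It is invariant under left multiplication by the smooth group scheme over $\mathcal B$ whose fibre at $B'$ is the unipotent radical $U'$.
- It is $(U,\mathcal L)$-equivariant for $u\cdot(g,B')=(ug,{}^uB')$. Indeed, this action is conjugation followed by right multiplication.

Both properties pass to the $*$- and $!$-restrictions of $\mathcal E$ over any $U$-orbit in $\mathcal B$. A non-open orbit contains a point $B'\supset T$ with $B'\ne\bar B$. By (O), both restrictions vanish over this point, and hence over the orbit. Therefore $\mathcal E=j_!j^*\mathcal E=j_*j^*\mathcal E$.

Use the coordinates $(g,u)\mapsto(ugu^{-1},{}^u\bar B)$ on $G\times\mathcal B^\circ$. In them, $j^*\mathrm{pr}_G^*A$ and $j^*\mathcal E$ become $A\boxtimes\Lambda_U$ and $(\bar JC*e)\boxtimes\Lambda_U$. Since $U$ is acyclic, restriction to $u=1$ gives
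$$\mathrm{Hom}(A,\Phi_0C)=\mathrm{Hom}(j^*\mathrm{pr}_G^*A,j^*\mathcal E)=\mathrm{Hom}(A,\bar JC*e).$$

**Exactness.** The same description gives
$$\Phi_0C[-n]=f_!\big(\Lambda_U[n]\boxtimes\Lambda_{\bar U}[n]\boxtimes C\boxtimes\mathcal L[n]\big),\qquad f(u,\bar u,t,v)=u\bar utvu^{-1}.$$
So $\Phi_0$ is left t-exact by (F4), and its left adjoint $\xi_0$ is right t-exact.

If $A[-n]\in{}^pD^{\ge0}$, then $\Lambda_{\bar U}[n]*A[-n]\in{}^pD^{\geq0}$, again by (F4). On the open cell this complex is $\Lambda[n]\boxtimes\xi_0A\boxtimes\mathcal L[n]$. So $\xi_0$ is also left t-exact.

**Conservativity.** Suppose $e_{\bar U}*A=0$. Then $e_{U'}*A=0$ for every Borel subgroup $B'$: use conjugation by $U$ if $B'\in\mathcal B^\circ$, and (O) otherwise. Integrating over $\mathcal B$ gives $\mathrm{Spr}*A=0$. By (F1), $A=0$. ∎

The coherent isomorphisms $\Phi_0\circ w^*\cong\Phi_0$ and the Yoneda lemma give $\xi_0A$ a $W$-equivariant structure, natural in $A$, with which (4) is compatible. Call the resulting functor $\xi:\mathrm{Wh}\to D_W(T)$. Taking invariants in (4) shows that $\xi$ is left adjoint to
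$$\Phi:D_W(T)\to\mathrm{Wh},\qquad \Phi F=IF*e.$$

**Lemma 4.3.** *For every $A\in\mathrm{Wh}$, the object $\xi A$ is central.*

*Proof.* Let $\alpha^{\vee*}\chi$ be trivial and put $s=s_\alpha$. We show that $s$ acts trivially on $H_c^*(T,\xi A\otimes\chi^{-1})$. Conjugating the pair $(\alpha,\chi)$ by $W$, we may assume that $\alpha$ is simple. Verdier duality and (4) give an $s$-equivariant isomorphism
$$H_c^i(T,\xi A\otimes\chi^{-1})^*\cong\mathrm{Hom}\big(A,\ \mathrm{ind}\,\chi*e\,[2\dim T-i]\big).$$
So it suffices to prove $Q*e=0$, where $Q$ is the $(-1)$-eigensummand of $s$ on $\mathrm{ind}\,\chi$.

Let $P\supset B$ be the minimal parabolic attached to $\alpha$. Its Levi quotient is $(SL_2\rtimes T)/\mathbb G_m$, where $\mathbb G_m$ maps to $T$ by $\alpha^\vee$. Since $\alpha^{\vee*}\chi$ is trivial, the pullback of $\chi$ to $SL_2\rtimes T$ descends to this quotient. We obtain a multiplicative local system $\chi_P$ on $P$ extending $q_B^*\chi$. Its conjugates $\chi_{P'}$ form a local system $\tilde\chi$ on $G\times^PP$.

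The map $\pi_P:G\times^PP\to G$ is small, because $\pi$ is the composite of $\pi_P$ with a surjection. Over the strongly regular semisimple locus, $G\times^PP=\tilde G/\langle s\rangle$. There the $s$-structure on $q^*\chi$ given by $\tilde\chi$ is the canonical one, since the connected group $P$ acts trivially on the stalk of $\chi_P$ at $1$.

Because of the sign twist, $Q$ and $\pi_{P*}\tilde\chi[2n]$ therefore agree on this locus. Both are shifted intermediate extensions from it, so they are isomorphic.

Thus $Q*e$ is, up to shift, the integral of $\chi_{P'}*e$ over $P'\in G/P$. After conjugating by $U$, we may assume $P'\supset T$. Then $P'$ contains two Borel subgroups containing $T$, and hence one $B'\neq\bar B$. By (O),
$$\chi_{P'}*e=\chi_{P'}*e_{U'}*e=0.\qquad∎$$

**Proposition 4.4.** *The functors $\Phi$ and $\xi$ are inverse t-exact triangulated equivalences between $D_W^\circ(T)$ and $\mathrm{Wh}$.*

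*Proof.* By (4) and Lemma 4.1, the counit $\xi\Phi F\to F$ corresponds to the map $e_{\bar U}*IF*e\to\bar JF*e$ induced by $\bar\epsilon$. For central $F$, this is an isomorphism by Theorem 3.3.

By Lemma 4.3 and the triangle identity, $\xi$ therefore takes the unit $A\to\Phi\xi A$ to an isomorphism. Since $\xi_0$ is conservative, the unit is an isomorphism.

Finally, $\Phi$ is triangulated and $\xi_0$ is t-exact. In particular, $D_W^\circ(T)$ is stable under perverse truncation. ∎

## 5. Monoidality and Theorem B

### 5.1. The functor $\mathrm{res}^\circ$

Let $A$ be vanishing. By conjugation equivariance, for every Borel subgroup $B'$, the compactly supported cohomology of $A$ on $U'g$ and on $gU'$ is zero whenever $g\notin B'$.

Let $B_i=TU_i$ be Borel subgroups containing $T$, and abbreviate $\mathrm{res}_{B_i}$ and $\epsilon_{B_i}$ to $\mathrm{res}_i$ and $\epsilon_i$. Put $Y_{12}=U_1TU_2$, with projection $y:Y_{12}\to T$, and set
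$$\mathrm{res}_{12}A=y_!(A|_{Y_{12}})\in D_T(T).$$
Restriction to the closed subsets $B_i\subset Y_{12}$ gives maps $r_i:\mathrm{res}_{12}A\to\mathrm{res}_iA$. They are isomorphisms by the previous paragraph. Put
$$\theta_{21}=r_2r_1^{-1}:\mathrm{res}_1A\to\mathrm{res}_2A.$$

For vanishing $A$ and $A'$, restricting $A\boxtimes A'$ from $\{(g,g'):gg'\in B_i\}$ to $B_i\times B_i$ defines
$$\mu_i:\mathrm{res}_i(A*A')\to\mathrm{res}_iA*\mathrm{res}_iA'.$$
This is an isomorphism, as one sees by integrating first over the cosets $U_ig$. It is associative and unital, being a restriction map.

The braiding is induced by equivariance and the map $(g,g')\mapsto(g',g'^{-1}gg')$. This map preserves $B_i\times B_i$ and covers the corresponding map for $T$. So $\mathrm{res}_i$ is braided monoidal on $D_G^\circ(G)$.

**Lemma 5.1.** *The isomorphisms $\theta_{21}$ are monoidal, and $\theta_{32}\theta_{21}=\theta_{31}$.*

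*Proof.* **Monoidality.** For $1\le i\le j\le2$, let $m_{ij}$ be the restriction from $\{gg'\in Y_{12}\}$ to $B_i\times B_j$, pushed forward to $T$. Factoring through $B_1\times Y_{12}$ gives $m_{12}=(1*\theta_{21})m_{11}$. Factoring through $Y_{12}\times B_2$ gives $m_{22}=(\theta_{21}*1)m_{12}$. Since $m_{ii}=\mu_ir_i$, we get $\mu_2\theta_{21}=(\theta_{21}*\theta_{21})\mu_1$.

**Symmetry.** We show that $\theta_{12}=\theta_{21}^{-1}$. Write each $g\in Y_{12}$ uniquely as $xb$, with $b\in B_2$ and $x\in U_1\cap\bar U_2$, where $\bar U_2$ is opposite to $U_2$. The map $\gamma(g)=x^{-1}gx=bx$ is a $T$-equivariant isomorphism $Y_{12}\to Y_{21}$ over $T$. Equivariance of $A$ gives $\gamma^*A\cong A$, and hence $\mathrm{res}_{12}A\cong\mathrm{res}_{21}A$.

This isomorphism commutes with restriction to $B_2$, where $x=1$. On $B_1$, the map $\gamma$ conjugates each point by an element of $U_1$. The adjunction map $A|_{B_1}\to q_{B_1}^!\mathrm{res}_1A$ is $B_1$-equivariant, and $U_1$ acts trivially on $T$ and on $\mathrm{res}_1A$. So $\gamma$ leaves this map unchanged, and by adjunction it induces the identity of $\mathrm{res}_1A$. Thus our isomorphism commutes with both restrictions, which proves the claim.

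**Transitivity.** Suppose first that $B_2$ lies on a minimal gallery from $B_1$ to $B_3$. Then every root of $U_2$ is a root of $U_1$ or of $U_3$. So $Y_{12}$ and $Y_{23}$ are closed subvarieties of $Y_{13}$ over $T$, and transitivity of restriction gives $\theta_{32}\theta_{21}=\theta_{31}$.

If $B_2$ and $B_3$ are adjacent, one of them lies on a minimal gallery from $B_1$ to the other. By symmetry, the identity holds in this case too. The general case follows by induction along a gallery from $B_2$ to $B_3$. ∎

Conjugation by $N$ permutes the objects $\mathrm{res}_iA$ and the maps $\theta$. So Lemma 5.1 makes $\mathrm{res}\,A:=\mathrm{res}_BA$ an object of $D_T(T)^W=D_N(T)$. We obtain a triangulated braided monoidal functor
$$\mathrm{res}^\circ:D_G^\circ(G)\to D_N(T).$$

### 5.2. Two uses of the Euler class

Let $R=H^*(BT)$, so that $R^W=H^*(BG)$. We use two standard facts about equivariant cohomology.

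- *Künneth.* If $T$ acts trivially and $C,C'$ have the trivial equivariant structure, then $\mathrm{Hom}^*_T(C,C')=\mathrm{Hom}^*(C,C')\otimes R$. For a trivial action, sheaves and perverse sheaves have only the trivial structure.
- *Leray–Hirsch.* For $A,A'\in D_G(G)$, the $R$-module $\mathrm{Hom}^*_T(A,A')$ is generated by $\mathrm{Hom}_G^*(A,A')$.

The composite $\Lambda_U\to\delta_1\to\Lambda_U[2n]$ of restriction and the Gysin map is multiplication by the Euler class $d\in R^{2n}$. Up to sign, $d$ is the product of the positive roots. The anti-invariant elements of $R$ form $dR^W$.

Let $\iota:D_W(T)\to D_N(T)$ be the monoidal functor that adds the trivial $T$-equivariant structure.

**Proposition 5.2.** *For central $F$, the map $\epsilon_B$ is an isomorphism $\mathrm{res}^\circ IF\cong\iota F$ in $D_N(T)$.*

*Proof.* By Theorem 3.3, only $W$-equivariance needs proof. The maps $\epsilon_i$ are translates of each other, so we must show that $\epsilon_2\theta_{21}=\epsilon_1$ on $\mathrm{res}_1IF$.

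For any $A\in D_T(G)$, restriction to $T$ and the Gysin map of $T\subset B_2$ give
$$\tau:\mathrm{res}_1A\to A|_T\to\mathrm{res}_2A[2n].$$
If $A$ is vanishing, then $\theta_{21}$ commutes with restriction to $T$. Hence $\tau=d_2\theta_{21}$, where $d_2=\pm d$ is the Euler class of $U_2$. Unlike $\theta_{21}$, the map $\tau$ is also defined on the kernel $\mathcal S$, compatibly with $(-)\circ F$.

The complex $\mathrm{res}_1\mathcal S$ is the $!$-pushforward of $\Lambda[2n]$ along $\pi^{-1}(B_1)\to T\times T$. Over each $B_1$-orbit in $G/B$, this map is a bundle of $n$-dimensional affine spaces over the graph of an element of $W$. Each element of $W$ occurs once.

So $\mathrm{res}_1\mathcal S$ is a sheaf in degree zero, of rank one at the generic point of $\Delta$. It therefore has the trivial $T$-equivariant structure, compatibly with its $W$-structure. Also, $\mathrm{Hom}(\mathrm{res}_1\mathcal S,\Lambda_\Delta)=\Lambda\epsilon_1$, and there are no Homs of negative degree. By Künneth, on kernels,
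$$\epsilon_2\tau=h\,\epsilon_1+(\text{terms of $R$-degree}<2n)\qquad\text{for some }h\in R^{2n}.$$

Apply $(-)\circ F$ and restrict to the summand $\mathrm{res}_1IF$. In the free $R$-module $\mathrm{Hom}^*(\mathrm{res}_1IF,F)\otimes R$, we get
$$d_2\,\epsilon_2\theta_{21}=h\,\epsilon_1+(\text{terms of $R$-degree}<2n).$$
The left side is divisible by $d_2$, so the lower terms are zero. The element $h$ does not depend on $F$. For $F=\delta_1$, the maps $\theta_{21}$, $\epsilon_1$ and $\epsilon_2$ are identities by (3). So $h=d_2$, and we may cancel it. ∎

**Proposition 5.3.** *Let $A=IF$ and $A'=IF'$ with $F,F'$ central, and put $H=\mathrm{Hom}_T^*(\mathrm{res}\,A,\mathrm{res}\,A')$. Then $\mathrm{res}^\circ$ maps $\mathrm{Hom}_G^*(A,A')$ bijectively onto $H^W$.*

*Proof.* Since $e_U*A'=J_B\,\mathrm{res}\,A'$, adjunction and (2) give
$$H=\mathrm{Hom}_T^*(A,e_U*A')=\mathrm{Hom}_G^*(A,\mathrm{Spr}*A').$$
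Our map is induced by the split inclusion $\delta_1\to\mathrm{Spr}$, so it is injective.

Let $\phi\in H^W$. Composing $\phi$ with $e_U\to\delta_1[2n]$ gives an element of $\mathrm{Hom}^*_T(A,A')$ whose image under $\mathrm{res}$ is $d\phi$. By Leray–Hirsch,
$$d\phi=\sum_i h_i\,\mathrm{res}(\phi_i),\qquad h_i\in R,\quad\phi_i\in\mathrm{Hom}_G^*(A,A').$$
The group $W$ acts on $H$ semilinearly over $R$, and it fixes $\phi$ and each $\mathrm{res}(\phi_i)$. Antisymmetrizing, we may assume that $h_i=dh_i'$ with $h_i'\in R^W$. By Theorem 3.3 and Künneth, $H$ is free over $R$. Cancelling $d$ gives $\phi=\mathrm{res}(\sum h_i'\phi_i)$. ∎

### 5.3. End of the proofs

**Lemma 5.4.** *Let $A$ be vanishing, and put $F^m={}^pH^m\xi(A*e)$. There is a finite tower*
$$0=A_a\to A_{a+1}\to\dots\to A_b=A$$
*in $D_G^\circ(G)$ in which the cone of $A_{m-1}\to A_m$ is $IF^m[-m]$.*

*Proof.* Since $e_{\bar U}*A=\bar J\,\mathrm{res}_{\bar B}A$, the complex underlying $\xi(A*e)$ is $\mathrm{res}_{\bar B}A$. If it is zero, then $\mathrm{Spr}*A=0$, so $A=0$.

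Otherwise let $b$ be its top perverse degree. Put $F=F^b[-b]$, which is central by Proposition 4.4, and let $t:\xi(A*e)\to F$ be the truncation map. Its underlying map lifts to the truncation map $\mathrm{res}_{\bar B}A\to F$ in $D_T(T)$. By (1), this corresponds to a map $f:A\to\mathrm{ind}\,F$.

Under (4), the map $f*e$ corresponds to $t$. Since $t$ is $W$-invariant, so is $f*e$. Thus averaging $f$ over $W$ does not change $f*e$. The average is a map $A\to IF$, and the functor $\xi(-*e)$ takes it to $t$.

Let $A_{b-1}$ be the fibre of this map. It is vanishing, and $\xi(A_{b-1}*e)={}^p\tau^{<b}\xi(A*e)$. We conclude by induction on the perverse amplitude. ∎

**Proof of Theorem B.** By Lemma 5.4, the objects $IF$ with $F$ central generate $D_G^\circ(G)$ as a triangulated category. So $\mathrm{res}^\circ$ lands in $D_N^\circ(T)$ by Proposition 5.2, and it is fully faithful by Proposition 5.3.

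By Proposition 4.4, the perverse cohomology objects of any object of $D_N^\circ(T)$ are central. Each has the form $\iota F\cong\mathrm{res}^\circ IF$. Hence $\mathrm{res}^\circ$ is essentially surjective. It is braided monoidal by §5.1.

By (F5), each $IF^m$ is perverse, so the tower in Lemma 5.4 is the tower of perverse truncations of $A$. Thus $D_G^\circ(G)$ is stable under perverse truncation. Since $\mathrm{res}^\circ IF^m\cong\iota F^m$ is perverse, $\mathrm{res}^\circ$ is t-exact. ∎

**Proof of Theorem A.** By Theorem 3.3 and Proposition 4.4, only monoidality remains. By Proposition 5.2 and Theorem B, we have $I\cong(\mathrm{res}^\circ)^{-1}\circ\iota$ on $D_W^\circ(T)$. This is a composite of monoidal functors. Hence $\Phi=\mathrm{HC}_{\mathcal L}\circ I$ is monoidal, and so is its inverse $\xi$. Transporting the symmetry of $D_W^\circ(T)$ makes $\mathrm{Wh}$ symmetric monoidal. ∎
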